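\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\no}{\nonumber\\}
\newcommand{\mnu}{\mathcal{M}_\nu}
\newcommand{\dsol}{\Delta m^2_{21}}
\newcommand{\datm}{\Delta m^2_{31}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\rep}[1]{\mathbf{#1}}

\begin{document}

\title{A one-parameter neutrino mass matrix \\
with maximal $CP$ violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a renormalizable supersymmetric seesaw model
in which the light-neutrino mass matrix is a fixed numerical matrix
times a single mass scale.
The matrix gives maximal $CP$ violation,
maximal atmospheric mixing,
$m_1 = 0$,
$\sin^2\theta_{12} = 0.3046$,
$\sin^2\theta_{13} = 0.02214$,
and $\dsol/\datm = 0.02928$.
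Once the scale is chosen,
the three mixing angles and both mass-squared differences
lie in the $1\sigma$ ranges of NuFIT~7.0.
No $CP$ symmetry is imposed,
and the vacuum is unique up to symmetry transformations.
We show that renormalization-group evolution
above the supersymmetry-breaking scale
preserves the matrix to all loop orders.
The effective mass in neutrinoless $\beta\beta$ decay
has the single value $1.45$~meV.
\end{abstract}

\newpage

\section{Introduction}

Four of the neutrino-oscillation parameters are now known
to a few percent or better~\cite{juno,nufit,bari},
and this severely tests mass matrices with few parameters.
Grimus and Lavoura~\cite{GL} derived a three-parameter matrix
from a renormalizable model
and showed that its form survives
one-loop renormalization-group (RG) evolution.
Their matrix combines $\mu$--$\tau$ reflection symmetry~\cite{HS-CP,nsCP},
which makes $CP$ violation and atmospheric mixing maximal,
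with a trimaximal second column of the mixing matrix $U$.
The latter property requires $s_{12}^2 \geq 1/3$,
whereas today $s_{12}^2 < 0.3212$ at $3\sigma$~\cite{nufit}.
In this paper we keep the two maximality predictions,
restore agreement with the data,
lower the number of parameters from three to one,
and extend the RG stability to all orders.
No family symmetry can remove the last parameter,
since the neutrino Yukawa couplings may always be rescaled.

The construction has three ingredients:
\begin{itemize}
\item The lepton doublets form a triplet of $S_4$.
Following~\cite{GL,GL06},
three $\mathbb{Z}_2$ symmetries give each charged lepton
its own Higgs doublet.
The charged-lepton mass matrix $M_\ell$ is then diagonal,
although there is only one Yukawa coupling constant.
\item Gauge-singlet flavons are aligned
by the $F$-terms of driving fields~\cite{AF,ortho}.
We arrange the $F$-term equations
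so that they can be solved one after the other
and leave no freedom in the directions
of the vacuum expectation values (VEVs).
\item The seesaw mechanism~\cite{seesaw}
operates through a single chain of heavy neutrinos,
of the kind introduced in~\cite{chain}.
The light-neutrino mass matrix is therefore one product of matrices,
and all the coupling constants collect in an overall factor.
\end{itemize}
We shall prove in sections~\ref{model} and~\ref{vacuum} that,
for arbitrary non-zero complex values of those constants,
the result is
\be
\label{mnu}
\mnu = m \left( \begin{array}{ccc}
-8 & -34 & -34 \\
-34 & 88 - 124 i & 119 \\
-34 & 119 & 88 + 124 i
\end{array} \right),
\quad m > 0,
\ee
in the basis where $M_\ell$ is diagonal,
up to rephasing and relabelling of the flavours.

The consequences of equation~(\ref{mnu}),
in the standard parameterization of $U$,
are the following.
The mass ordering is normal, with
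\be
\label{masses}
m_1 = 0, \quad
m_2 = 5 \left( 4 \sqrt{66} - 23 \right) m, \quad
m_3 = 5 \left( 4 \sqrt{66} + 23 \right) m,
\ee
so that $\dsol / \datm = 0.02928$.
The first row of $U$ is given by
\be
\label{row}
\left| U_{e1} \right|^2 = \frac{17}{25}, \quad
\left| U_{e2} \right|^2 = \frac{4}{25} \left( 1 + \frac{7}{\sqrt{66}} \right),
\quad
\left| U_{e3} \right|^2 = \frac{4}{25} \left( 1 - \frac{7}{\sqrt{66}} \right).
\ee
Furthermore,
\be
\label{maximal}
s_{23}^2 = \frac{1}{2}, \quad \delta = \frac{3 \pi}{2},
\ee
and the one physical Majorana phase is $CP$-conserving.
Interchanging the labels $\mu$ and $\tau$ gives $\delta = \pi/2$
and changes nothing else.

Table~\ref{data} compares these numbers with two current global fits.
\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
 & equation~(\ref{mnu}) & NuFIT~7.0~\cite{nufit}
 & $1\sigma$ range of~\cite{bari} \\ \hline
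$s_{12}^2$ & $0.3046$ & $0.3039^{+0.0054}_{-0.0055}$ & 0.2993--0.3104 \\
$s_{13}^2$ & $0.02214$ & $0.02240^{+0.00052}_{-0.00057}$ & 0.02162--0.02273 \\
$s_{23}^2$ & $0.5$ & $0.480^{+0.076}_{-0.015}$ & 0.4703--0.5383 \\
$\dsol / 10^{-5}\,\mathrm{eV}^2$ & $7.387$ & $7.451^{+0.071}_{-0.069}$
 & 7.386--7.538 \\
$\datm / 10^{-3}\,\mathrm{eV}^2$ & $2.523$ & $2.514 \pm 0.015$
 & 2.496--2.523 \\
$\delta / {}^\circ$ & $270$ & $207^{+24}_{-38}$ & 189--242
\end{tabular}
\end{center}
\caption{The oscillation parameters for $m = 0.18101$~meV,
and the results of global fits for normal ordering.
From~\cite{nufit} we quote the variant ``with ATM-IC23''.
\label{data}}
\end{table}
All entries except $\delta$ are within $1\sigma$.
For the fit of~\cite{bari},
the two mass-squared differences are at the edges of their ranges.
With respect to~\cite{nufit},
the pulls of $s_{12}^2$, $s_{13}^2$, $\dsol$, and $\datm$
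are $0.13$, $-0.46$, $-0.93$, and $0.58$;
their squares add up to $1.4$.
The largest deviation is that of $\delta$,
which lies inside the $2\sigma$ range
$0.920\,\pi$--$1.647\,\pi$ of~\cite{bari}
and inside the $3\sigma$ range of~\cite{nufit}.
These comparisons are made parameter by parameter
and neglect correlations.

Several earlier matrices have fewer than three parameters.
The two-parameter matrix of Harrison and Scott~\cite{simplest}
and the fully constrained matrices
of Krishnan, Harrison, and Scott~\cite{KHS}
are trimaximal,
and so are excluded together with the matrix of~\cite{GL}.
The Littlest Seesaw~\cite{LS} has two parameters
when its phase is fixed by a symmetry.
It predicts $\left| U_{e1} \right|^2 = 2/3$,
hence $s_{12}^2 = 0.318$,
which is outside the $2\sigma$ range of~\cite{bari}.
Its recent modular versions have three parameters~\cite{modular}.
Parameter-free relations among the observables,
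different from ours,
have been proposed in~\cite{relations}.

The work closest to ours is the littlest $\mu$--$\tau$ seesaw
of King and Zhou~\cite{KZ},
which builds on~\cite{KN}.
It uses supersymmetry and the group $\left[ S_4 \times U(1) \right]^2$
to obtain,
at the seesaw scale,
a one-parameter matrix with maximal $\delta$ and $\theta_{23}$.
That matrix has $s_{13}^2 = 0.0185$ and $\dsol/\datm = 0.0249$,
both far outside the $3\sigma$ ranges.
It must therefore be modified by RG corrections,
which bring in further parameters.
Equation~(\ref{mnu}),
in contrast,
is the matrix at low energy.
We know of no earlier renormalizable model
whose one-parameter mass matrix agrees with the present data
without adjustable corrections.

The parameters that we count are continuous ones.
Our model also involves discrete choices of multiplets and charges,
and we made them knowing the data.
The agreement in table~\ref{data} thus shows that such a model exists;
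evidence for it can only come from better measurements.

The multiplets and the superpotential are given in section~\ref{model}.
In section~\ref{vacuum} we find all the vacua
and derive equation~(\ref{mnu}).
Section~\ref{rg} deals with radiative corrections.
In section~\ref{observables} we prove
equations~(\ref{masses})--(\ref{maximal})
and compute the effective mass in neutrinoless $\beta\beta$ decay.
Section~\ref{concl} contains a summary.

\section{The model}
\label{model}

We begin with the group theory.
The triplet $\rep{3}$ of $S_4$ consists of
the $3 \times 3$ signed permutation matrices
with an even number of minus signs.
The sign of the permutation gives the representation $\rep{1}'$,
and $\rep{3}' = \rep{1}' \otimes \rep{3}$.
Dropping the minus signs gives the permutation representation
$\rep{P} = \rep{1} \oplus \rep{2}$.
Its singlet is $u = (1,1,1)^T$,
and we write doublets as three-component vectors
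whose components add up to zero.

For vectors $x$ and $y$ we define,
without any complex conjugation,
\be
x \cdot y = \sum_\alpha x_\alpha y_\alpha, \quad
\left( x \circ y \right)_\alpha = x_\alpha y_\alpha, \quad
[x] = x - \frac{u \cdot x}{3}\, u.
\ee
We also need the matrices
\be
A(x) = \left( \begin{array}{ccc}
0 & x_3 & x_2 \\ x_3 & 0 & x_1 \\ x_2 & x_1 & 0
\end{array} \right),
\quad
K = \left( \begin{array}{rrr}
0 & -1 & 1 \\ 1 & 0 & -1 \\ -1 & 1 & 0
\end{array} \right),
\ee
and write $x \star y = A(x)\, y$.
Note that $K x = u \times x$,
so the kernel of $K$ is spanned by $u$.
If $x$ and $y$ are in $\rep{3}$,
then $x \cdot y$, $[x \circ y]$, $x \star y$, and $x \times y$
are in $\rep{1}$, $\rep{2}$, $\rep{3}$, and $\rep{3}'$,
respectively.
If $d$ is a doublet,
then $d \circ x$ is in $\rep{3}$ and $[d \circ d]$ is in $\rep{2}$.
Since $K$ changes sign under odd permutations,
it maps $\rep{1}' \otimes \rep{P}$ onto $\rep{2}$.
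No irreducible representation of $S_4$ occurs twice
in the product of two irreducible representations.
Three irreducible multiplets therefore have at most one invariant coupling.

The model is supersymmetric and has the gauge group of the Standard Model.
Its leptonic superfields are the doublets $L_\alpha$,
the charged singlets $E_\alpha$ ($\alpha = 1,2,3$),
and six $S_4$ triplets $N_1, \ldots, N_6$ of gauge-singlet neutrinos.
Besides the usual Higgs doublets $H_u$ and $H_d$,
there are three doublets $H_\alpha$ with the hypercharge of $H_d$
and three doublets $\bar H_\alpha$ with that of $H_u$.
There are also eight gauge-singlet flavon multiplets
and twelve gauge-singlet driving multiplets $X_i$.
The symmetries are the following:
\begin{itemize}
\item $S_4 \times U(1)^3$,
acting as in tables~\ref{fields} and~\ref{drivers}.
The $H_\alpha$ and the $\bar H_\alpha$ are each in $\rep{P}$
and have no $U(1)^3$ charge.
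The quarks, $H_u$, and $H_d$ are invariant.
\item Three $\mathbb{Z}_2$ symmetries $\mathbf{z}_\alpha$,
each of which reverses the signs of
$E_\alpha$, $H_\alpha$, and $\bar H_\alpha$ for one value of $\alpha$.
\item An $R$ symmetry~\cite{AF},
with $R = 2$ for the superpotential and the $X_i$,
$R = 1$ for quarks and leptons,
and $R = 0$ for flavons and Higgs doublets.
\end{itemize}
The \emph{linear} terms of the superpotential are allowed
to break $U(1)^3$ softly to
$\mathbb{Z}_4 \times \mathbb{Z}_4 \times \mathbb{Z}_2$.
The quadratic and cubic terms respect all the symmetries.

\begin{table}[t]
\begin{center}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccc|cccccccc}
 & $L$ & $E$ & $N_1$ & $N_2$ & $N_3$ & $N_4$ & $N_5$ & $N_6$
 & $t$ & $b$ & $p$ & $d$ & $\xi$ & $f$ & $c$ & $a$ \\ \hline
$S_4$ & $\rep{3}$ & $\rep{3}$ & $\rep{3}$ & $\rep{3}$ & $\rep{3}$
 & $\rep{3}$ & $\rep{3}$ & $\rep{3}$
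 & $\rep{3}'$ & $\rep{3}$ & $\rep{3}$ & $\rep{2}$ & $\rep{1}'$
 & $\rep{3}$ & $\rep{2}$ & $\rep{3}$ \\
$q_1$ & $-1$ & 1 & 1 & $-1$ & 1 & $-1$ & $-1$ & 1
 & 2 & 0 & 0 & 0 & 2 & 0 & 0 & $-2$ \\
$q_2$ & $-2$ & 2 & 2 & $-2$ & 0 & 0 & 0 & 0
 & 0 & 1 & 2 & 0 & 1 & 1 & 2 & 0 \\
$q_3$ & $-3$ & 3 & 3 & $-3$ & 1 & $-1$ & 1 & $-1$
 & 0 & 0 & 0 & 1 & $-1$ & 1 & 2 & 2
\end{tabular}
\end{center}
\caption{The leptons (left) and the flavons (right)
under $S_4 \times U(1)^3$.
\label{fields}}
\end{table}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c}
driving field & $S_4$ & $-(q_1, q_2, q_3)$ & monomials \\ \hline
$X_1$, $X_2$ & $\rep{2}$, $\rep{1}$ & $(4,0,0)$ & $tt$ \\
$X_3$, $X_4$ & $\rep{1}$, $\rep{3}$ & $(0,2,0)$ & $bb$, $p$ \\
$X_5$ & $\rep{1}$ & $(0,3,0)$ & $bp$ \\
$X_6$ & $\rep{1}$ & $(0,4,0)$ & $pp$ \\
$X_7$ & $\rep{2}$ & $(2,1,0)$ & $tb$, $\xi d$ \\
$X_8$, $X_{11}$ & $\rep{1}$, $\rep{2}$ & $(0,0,2)$ & $dd$, $ta$ \\
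$X_9$ & $\rep{3}$ & $(0,1,1)$ & $db$, $f$, $\xi a$ \\
$X_{10}$ & $\rep{2}$ & $(0,2,2)$ & $ff$, $c$ \\
$X_{12}$ & $\rep{1}$ & $(-2,1,3)$ & $fa$
\end{tabular}
\end{center}
\caption{The driving fields.
The last column lists all the flavon monomials of degree one or two
that carry the charges in the third column.
\label{drivers}}
\end{table}

We now find the most general renormalizable superpotential.
By the $R$ symmetry,
each term contains either two matter fields or one driving field.
Apart from the usual quark couplings to $H_u$ and $H_d$,
the terms of the first kind are
\ba
W_\ell &=& y \sum_\alpha L_\alpha H_\alpha E_\alpha,
\label{Wl} \\
W_\nu &=& y_\nu \left( L H_u \right) \cdot N_1
+ M_1\, N_1 \cdot N_2 + M_2\, N_3 \cdot N_4 + M_3\, N_5 \cdot N_6
\no & &
+ h_1\, N_2 \cdot \left( c \circ N_3 \right)
+ h_2\, N_4 \cdot \left( t \times N_5 \right)
+ \frac{h_3}{2}\, N_6 \cdot \left( a \star N_6 \right).
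\label{Wnu}
\ea
Indeed,
the $\mathbf{z}_\alpha$ tie $E_\alpha$ to $H_\alpha$
and forbid all other Yukawa couplings of $H_\alpha$ and $\bar H_\alpha$.
The diagonal elements of $S_4$ then tie $L_\alpha$ to $E_\alpha$,
and the permutations make the three couplings equal.
Only $N_1$ has charges opposite to those of $L$,
and only three pairs $N_j N_k$ are neutral.
Every product $N_j N_k$ has even $q_2$ and $q_3$,
so the only flavons to which it could couple are $t$, $p$, $c$, and $a$.
From table~\ref{fields},
$t$ matches only $N_4 N_5$,
$c$ only $N_2 N_3$,
$a$ only $N_6 N_6$,
and $p$ matches no pair.

The terms of the second kind can be read from table~\ref{drivers}.
No $X_i$ couples to two Higgs doublets,
because all the $X_i$ are charged.
Two of the listed products of flavons drop out because of $S_4$:
$ta$ contains no $\rep{1}$ and cannot couple to $X_8$,
while $\xi a$ is a $\rep{3}'$ and cannot couple to $X_9$.
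Likewise,
the triplet $p$ cannot couple to $X_3$.
The singlets invariant under
$\mathbb{Z}_4 \times \mathbb{Z}_4 \times \mathbb{Z}_2$
are $X_2$, $X_6$, and $X_8$,
and only they have linear terms.
Thus,
\ba
W_X &=& g_1\, X_1 \cdot \left( t \circ t \right)
+ X_2 \left( g_2\, t \cdot t - \mu_2^2 \right)
\no & &
+ g_3\, X_3\, b \cdot b
+ X_4 \cdot \left( g_4\, b \star b - \mu_4\, p \right)
+ g_5\, X_5\, b \cdot p
+ X_6 \left( g_6\, p \cdot p - \mu_6^2 \right)
\no & &
+ X_7 \cdot K \left( g_7\, t \circ b - g_7'\, \xi d \right)
+ X_8 \left( g_8\, d \cdot d - \mu_8^2 \right)
\no & &
+ X_9 \cdot \left( g_9\, d \circ b - \mu_9\, f \right)
+ X_{10} \cdot \left( g_{10}\, f \circ f - \mu_{10}\, c \right)
\no & &
+ X_{11} \cdot \left( g_{11}\, d \circ d
- g_{11}'\, K \left( t \circ a \right) \right)
+ g_{12}\, X_{12}\, f \cdot a.
\label{WX}
\ea
All the constants in equations~(\ref{Wl})--(\ref{WX}) are complex,
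and we assume only that none of them vanishes.
The $M_k$ and $\mu_i$ set the seesaw scale $m_R$.

Supersymmetry is softly broken at a scale $m_S \ll m_R$,
where the $R$ symmetry is reduced to $R$-parity
and the Higgsinos acquire mass.
As in~\cite{GL},
we let the terms bilinear in the Higgs doublets
break the family symmetries.
All the other soft terms are taken to be symmetric.
Scalar terms $B_\alpha H_u H_\alpha$ then induce
three independent VEVs $v_\alpha = \langle H_\alpha^0 \rangle$,
and
\be
\label{Ml}
M_\ell = y\ \mathrm{diag} \left( v_1, v_2, v_3 \right).
\ee
No alignment of these VEVs is needed.

\section{The vacuum and the mass matrix}
\label{vacuum}

We look for all the supersymmetric vacua
with unbroken gauge symmetry,
denoting each flavon and its VEV by the same letter.
The equations $\partial W / \partial X_i = 0$ contain only flavons.
If $X_i$ is a doublet,
a term $X_i \cdot x$ gives the equation $[x] = 0$.
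We take the five lines of equation~(\ref{WX}) in turn.

The first line gives $t_1^2 = t_2^2 = t_3^2 \neq 0$.
A diagonal element of $S_4$ brings $t$ to the form
\be
t = t_0\, u, \quad t_0^2 = \frac{\mu_2^2}{3 g_2}.
\ee

In the second line,
$X_4$ sets $p$ equal to a non-zero constant times
$\left( b_2 b_3, b_3 b_1, b_1 b_2 \right)^T$.
The other three equations then read
\be
\label{beq}
b_1^2 + b_2^2 + b_3^2 = 0, \quad
b_1 b_2 b_3 = 0, \quad
b_2^2 b_3^2 + b_3^2 b_1^2 + b_1^2 b_2^2 = \mathrm{constant} \neq 0.
\ee
Exactly one component of $b$ vanishes,
and the ratio of the other two is $\pm i$.
The six resulting directions are related by permutations,
which preserve the direction of $t$.
We may therefore set
\be
b = b_0\, \hat b, \quad \hat b = \left( 0,\ 1+i,\ 1-i \right)^T,
\ee
where $b_0^4$ is fixed and non-zero.

The third line makes $\xi d$ a non-zero multiple of $[\hat b]$.
Hence $\xi \neq 0$ and
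\be
d = d_0\, \hat d, \quad
\hat d = -3\, [\hat b] = \left( 2,\ -1-3i,\ -1+3i \right)^T.
\ee
Since $\hat d \cdot \hat d = -12$ does not vanish,
the equation of $X_8$ fixes $d_0^2$,
and $\xi$ follows.

The fourth line gives,
with $f_0$ and $c_0$ fixed and non-zero,
\ba
f = f_0\, \hat f, & &
\hat f = \frac{1}{2}\, \hat d \circ \hat b
= \left( 0,\ 1-2i,\ 1+2i \right)^T,
\\
c = c_0\, \hat c, & &
\hat c = [ \hat f \circ \hat f ] = \left( 2,\ -1-4i,\ -1+4i \right)^T.
\ea

The last line requires $K a$ to be a fixed non-zero multiple of
\be
[ \hat d \circ \hat d ] = \left( 8,\ -4+6i,\ -4-6i \right)^T
= -2i\, K \hat a,
\quad
\hat a = \left( 1,\ 4-2i,\ 4+2i \right)^T.
\ee
Therefore $a = a_0\, \hat a + a'\, u$ with $a_0 \neq 0$.
Now $\hat f \cdot \hat a = 0$ and $\hat f \cdot u = 2$,
so the equation of $X_{12}$ gives $a' = 0$ and
\be
a = a_0\, \hat a.
\ee

A solution thus exists for all non-zero values of the constants.
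The only remaining freedom is the choice of roots for $t_0$, $b_0$, and $d_0$,
and those choices are related by
$\mathbb{Z}_4 \times \mathbb{Z}_4 \times \mathbb{Z}_2$.

We must still consider the $N_k$ and the $X_i$.
For $L H_u = 0$,
the $F$-terms of $N_1$, $N_3$, and $N_5$
give successively $N_2 = N_4 = N_6 = 0$.
Those of $N_6$, $N_4$, and $N_2$ then give $N_5 = N_3 = N_1 = 0$.
In particular,
the mass matrix of the $N_k$ is non-singular.

The $F$-terms of the flavons now read $\mathcal{J}^T X = 0$,
where $\mathcal{J}$ is the Jacobian matrix
of the twenty equations solved above
with respect to the twenty flavon components.
This matrix is block triangular,
with diagonal blocks belonging to
$t$, $(b,p)$, $(d,\xi)$, $f$, $c$, and $a$.
The equations for $t$ fix the $t_\alpha^2$ at non-zero values,
and those for $(d,\xi)$ do the same for $\xi^2$ after $d$ is eliminated;
these are simple roots.
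The equations for $f$, $c$, and $a$ are linear and have unique solutions.
After $p$ is eliminated,
the Jacobian determinant of equations~(\ref{beq}) at $b_1 = 0$
is $\pm 4\, b_2^2 b_3^2 \left( b_2^2 - b_3^2 \right) \neq 0$.
Hence $\det \mathcal{J} \neq 0$,
and all the $X_i$ vanish.
Since $\mathcal{J}$ is the mass matrix
connecting the driving fields to the flavons,
we have shown that
\emph{the vacuum is unique up to symmetry transformations,
and all the gauge singlets are massive}.

We next integrate out the singlets.
The $X_i$ act as Lagrange multipliers and hold the flavons at their VEVs.
The fields $N_1$, $N_3$, and $N_5$ also appear linearly,
and they impose
\be
N_2 = - \frac{y_\nu}{M_1} \left( L H_u \right), \quad
N_4 = - \frac{h_1 c_0}{M_2}\, C N_2, \quad
N_6 = - \frac{h_2 t_0}{M_3}\, K^T N_4,
\ee
where $C = \mathrm{diag} \left( 2,\ -1-4i,\ -1+4i \right)$.
Only the last term of $W_\nu$ is left.
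It becomes $\frac{1}{2} \left( L H_u \right)^T \kappa \left( L H_u \right)$,
with
\be
\label{kappa}
\kappa = h_3 a_0
\left( \frac{y_\nu h_1 h_2 c_0 t_0}{M_1 M_2 M_3} \right)^2
C K A(\hat a) K^T C.
\ee
The diagonal entries of $K A(x) K^T$ are $-2 x_\alpha$.
Its $(\alpha,\beta)$ entry is $x_\alpha + x_\beta - x_\gamma$,
where $\alpha$, $\beta$, and $\gamma$ are all different.
Therefore,
\be
\label{KAK}
K A(\hat a) K^T = \left( \begin{array}{ccc}
-2 & 1-4i & 1+4i \\
1-4i & -8+4i & 7 \\
1+4i & 7 & -8-4i
\end{array} \right).
\ee
Multiplying by $C$ on both sides
gives the numerical matrix in equation~(\ref{mnu}).
We have $\mnu = v_u^2\, \kappa$,
where $v_u = \langle H_u^0 \rangle$,
and the phase of the prefactor can be absorbed in $L$.
This proves equation~(\ref{mnu}).

The indices $1,2,3$ stand for $e, \mu, \tau$
when $\left| v_1 \right| < \left| v_2 \right| < \left| v_3 \right|$.
This ordering is not predicted.
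As in~\cite{GL},
it selects a region of the soft parameters.

Although we have not imposed $CP$ invariance,
the result obeys
\be
\label{reflection}
\cs \mnu \cs = \mnu^\ast,
\ee
where $\cs$ is the matrix that interchanges the second and third components.
The reason is that the conditions on the \emph{directions} of the VEVs
have real coefficients.
Their solution is unique up to $S_4$,
so complex conjugation must act on it as an element of $S_4$,
and that element is $\cs$.
A different way of obtaining a maximal $\delta$ without a $CP$ symmetry,
based on residual family symmetries,
was found in~\cite{real}.

\section{The renormalization-group evolution}
\label{rg}

We combine the observation of~\cite{GL},
that the coupling~(\ref{Wl}) does not distinguish among the flavours,
with the non-renormalization theorem.
That theorem states that,
to all orders of perturbation theory,
the Wilsonian superpotential receives no loop corrections~\cite{nonren}.
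It also holds for non-renormalizable terms
such as the one containing $\kappa$~\cite{nonren2}.
The couplings in the superpotential therefore run
only through wave-function renormalization.

The calculation of section~\ref{vacuum} used nothing but the superpotential.
Equations~(\ref{Wl}) and~(\ref{kappa}) thus hold to all orders
for fields that have not been canonically normalized.
At a scale $Q$ between $m_S$ and $m_R$,
and up to operators suppressed by further powers of $1/m_R$,
all the radiative corrections reside
in the wave-function matrices $Z(Q)$ of the light superfields.

Consider these matrices first at $y_\nu = 0$.
The gauge singlets are then completely decoupled from the light fields.
The dimensionless couplings of the light fields
are invariant under $S_4$ and under the $\mathbf{z}_\alpha$.
The Higgs bilinears break these symmetries,
but they have positive mass dimension
and do not enter the anomalous dimensions in a mass-independent scheme.
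Hence the matrices $Z(Q)$ commute with $S_4$
and with the $\mathbf{z}_\alpha$ at every loop order.

The $R$ symmetry prevents $L$ from mixing with the Higgs doublets.
Since $L$ is an irreducible triplet,
Schur's lemma makes its wave-function matrix a number $Z_L$.
The $\mathbf{z}_\alpha$ make the matrices
of the $E_\alpha$ and of the $H_\alpha$ diagonal,
and the permutations reduce them to numbers $Z_E$ and $Z_H$.
The $\mathbf{z}_\alpha$ also forbid the mixing
of $H_u$ with $\bar H_\alpha$ and of $H_d$ with $H_\alpha$.
In terms of canonically normalized fields,
the superpotential therefore keeps its form, with
\be
\label{running}
y(Q) = \frac{y}{\sqrt{Z_L Z_E Z_H}}, \quad
\kappa(Q) = \frac{\kappa}{Z_L Z_{H_u}}.
\ee
The matrix $M_\ell$ stays diagonal,
and $\kappa$ is multiplied by a number.
We conclude that,
\emph{at leading order in $y_\nu$ and to all orders in every other coupling,
radiative corrections above $m_S$ only rescale the parameter $m$}.
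This statement includes the threshold corrections at the seesaw scale.

Three kinds of corrections are not covered by it.
For these we give order-of-magnitude estimates.
\begin{itemize}
\item For $y_\nu \neq 0$,
the heavy-neutrino threshold adds to $Z_L$ a flavour-dependent term
of order $\left| y_\nu \right|^2 / (16 \pi^2)$
times logarithms of ratios of heavy masses.
Since $m_3 \sim \left| y_\nu v_u \right|^2 / m_R$,
the coefficient is about $10^{-7}$ for $m_R \sim 10^{10}$~GeV,
and it decreases with $m_R$.
\item At and below $m_S$,
the leptons feel the breaking of the family symmetries in the Higgs sector.
They do so only through $y$,
provided that the trilinear soft terms are proportional to it.
These corrections are of order $\left| y \right|^2 / (16 \pi^2)$
times at most $\ln \left( m_S / m_Z \right)$.
The coefficient is below $10^{-5}$
for $\left| v_3 \right| \geq 45$~GeV.
\item Because all the singlets are massive,
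soft supersymmetry breaking changes their VEVs
by relative amounts of at most $m_S / m_R$.
\end{itemize}
The neutrino spectrum is hierarchical,
so no near-degeneracy amplifies these effects.
They are far below the experimental errors,
and none of them is used in table~\ref{data}.

\section{The mixing matrix and the effective mass
in neutrinoless $\beta\beta$ decay}
\label{observables}

The matrix $U$ is defined by
$U^T \mnu U = \mathrm{diag} \left( m_1, m_2, m_3 \right)$.
Because of equation~(\ref{reflection}),
a fixed unitary matrix makes $\mnu$ real.
With
\be
V = \left( \begin{array}{ccc}
1 & 0 & 0 \\ 0 & 1/\sqrt{2} & i/\sqrt{2} \\ 0 & 1/\sqrt{2} & -i/\sqrt{2}
\end{array} \right)
\ee
one finds
\be
V^T \mnu V = m R, \quad
R = \left( \begin{array}{ccc}
-8 & -34 \sqrt{2} & 0 \\ -34 \sqrt{2} & 207 & 124 \\ 0 & 124 & 31
\end{array} \right).
\ee
The characteristic polynomial of $R$ is
$\lambda \left( \lambda^2 - 230 \lambda - 13175 \right)$,
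with roots
\be
\lambda_1 = 0, \quad
\lambda_2 = 115 - 20 \sqrt{66} < 0, \quad
\lambda_3 = 115 + 20 \sqrt{66}.
\ee
Since $m_j = m \left| \lambda_j \right|$,
this proves equation~(\ref{masses}).
Let $O$ be a real orthogonal matrix with
$O^T R\, O = \mathrm{diag} \left( \lambda_1, \lambda_2, \lambda_3 \right)$.
Then
\be
\label{U}
U = V O\ \mathrm{diag} \left( 1, i, 1 \right).
\ee
The Majorana phase is thus $CP$-conserving:
the factor $i$ only reflects the opposite signs
of $\lambda_2$ and $\lambda_3$.

The first column of $U$ is the null vector of $\mnu$.
Because $K^T u = 0$,
equation~(\ref{kappa}) shows that it is parallel to
\be
34\, C^{-1} u = \left( 17,\ -2+8i,\ -2-8i \right)^T.
\ee
The squared norm of this vector is $425$,
so $\left| U_{e1} \right|^2 = 17/25$.
The normalization of the first row of $O$
and the value of $R_{11}$ then give
\be
\left| U_{e2} \right|^2 + \left| U_{e3} \right|^2 = \frac{8}{25},
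\quad
\lambda_2 \left| U_{e2} \right|^2 + \lambda_3 \left| U_{e3} \right|^2 = -8.
\ee
Hence $\left| U_{e2} \right|^2 - \left| U_{e3} \right|^2
= 56 / ( 25 \sqrt{66} )$,
which proves equation~(\ref{row}).
The angles in table~\ref{data} follow from
$s_{13}^2 = \left| U_{e3} \right|^2$ and
$s_{12}^2 = \left| U_{e2} \right|^2 / \left( 1 - s_{13}^2 \right)$.

Equation~(\ref{U}) also gives
$\left| U_{\mu j} \right| = \left| U_{\tau j} \right|$ for all $j$.
As in~\cite{HS-CP,nsCP},
the case $j = 3$ yields $s_{23}^2 = 1/2$,
and the case $j = 1$ then yields
$s_{12} c_{12} s_{13} \cos\delta = 0$,
so that $\cos\delta = 0$.
To find the sign of $\sin\delta$
we use $\mathcal{H} = \mnu^\dagger \mnu$,
which is related to the Jarlskog invariant $J$ by
\be
\mathrm{Im} \left( \mathcal{H}_{e\mu} \mathcal{H}_{\mu\tau}
\mathcal{H}_{\tau e} \right)
= J\, \Delta m^2_{21}\, \Delta m^2_{31}\, \Delta m^2_{32}.
\ee
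From equation~(\ref{mnu}),
\be
\mathcal{H}_{e\mu} = \mathcal{H}_{\tau e}
= 34 \left( -199 + 124 i \right) m^2, \quad
\mathcal{H}_{\mu\tau} = 68 \left( 325 + 434 i \right) m^2.
\ee
The product of the mass-squared differences is
$13175^2 \times 9200 \sqrt{66}\, m^6$,
and one obtains
\be
J = - \frac{34}{125 \sqrt{66}} = -0.0335.
\ee
Since $J$ has the sign of $\sin\delta$,
this completes the proof of equation~(\ref{maximal}).

The effective mass in neutrinoless $\beta\beta$ decay is
\be
\label{mbb}
m_{\beta\beta} = \left| \left( \mnu \right)_{ee} \right| = 8 m
= \frac{8 \sqrt{\datm}}{115 + 20 \sqrt{66}} = 1.45\ \mathrm{meV}.
\ee
In~\cite{GL} this quantity has a fourfold ambiguity,
because the mass ordering and one relative sign are free.
Here both are fixed.
The sum of the masses and the effective mass in $\beta$ decay are
\be
\sum_j m_j = 40 \sqrt{66}\, m = 58.8\ \mathrm{meV}, \quad
m_\beta = \sqrt{\mathcal{H}_{ee}} = 6 \sqrt{66}\, m = 8.82\ \mathrm{meV}.
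\ee

\section{Conclusions}
\label{concl}

We have derived the one-parameter neutrino mass matrix~(\ref{mnu})
from the most general renormalizable superpotential
allowed by a set of symmetries,
with a specified soft breaking.
The matrix retains the maximal $CP$ violation
and the maximal atmospheric mixing
of the three-parameter matrix of~\cite{GL}.
It also fixes $\theta_{12}$, $\theta_{13}$,
and the ratios of the neutrino masses,
in agreement with the present data.
These values depend neither on the coupling constants
nor on a choice among inequivalent flavon vacua.
RG evolution above the supersymmetry-breaking scale
does not change them at any loop order.

The cost is supersymmetry and a large sector of heavy gauge singlets,
whose charges were chosen to produce a viable matrix.
The charged-lepton masses are accommodated but not explained,
and the sign of $\sin\delta$ depends on the ordering of two Higgs VEVs.

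The model has no parameter with which to follow a shift in the data.
JUNO is expected to measure $s_{12}^2$, $\dsol$, and $\datm$
to $0.5\%$ or better~\cite{junofuture}.
This will test $s_{12}^2 = 0.3046$
and the ratio $\dsol/\datm = 0.02928$,
which is $1.2\%$ below the central value of~\cite{nufit}.
Long-baseline experiments will test $s_{23}^2 = 1/2$ and $\cos\delta = 0$.
An inverted mass ordering would exclude the model,
and so would neutrinoless $\beta\beta$ decay
through light-neutrino exchange
at a rate above that given by equation~(\ref{mbb}).

\end{document}
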